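\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{restated}{Restatement of Theorem 1}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\En}{\mathcal{E}}

\title{Gap Amplification for Small-Set Expansion via a Single Sweep}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the gap amplification theorem of
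Raghavendra and Schramm for Small-Set Expansion. As in their work, the reduction
replaces a graph by its $t$-step lazy random walk. The analysis looks only at
time $t$: we integrate the expansion hypothesis over the level sets of one
function and apply Cauchy--Schwarz once. It needs neither Cheeger's inequality
nor the Lov\'asz--Simonovits curve, and it has no induction or pigeonhole
argument over the steps of the walk.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a weighted graph, scaled so that its degrees sum to $1$. The
volume $\vol(S)$ of a nonempty set $S\subseteq V$ is the sum of its degrees, and
its expansion is
\[
\phi_G(S)=\frac{E(S,\bar S)}{\vol(S)},
\]
where $E(S,\bar S)$ is the weight of the edges leaving $S$. The small-set
expansion problem asks whether some set of small volume expands poorly. Its gap
version is the following.

\begin{defin}\label{def:sse}
Let $0<s<c<1$ and $\delta>0$. In the problem $SSE_\delta(c,s)$, the input is a
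graph $G$, and the task is to decide which of the following holds:
\begin{itemize}
\item some $S$ with $\vol(S)\in[\delta/2,\delta]$ has $\phi_G(S)<1-c$;
\item every $S$ with $\vol(S)\le\delta$ has $\phi_G(S)\ge 1-s$.
\end{itemize}
\end{defin}

Raghavendra and Steurer \cite{RS10} put forward the hypothesis that for each
$\eps>0$ the problem $SSE_\delta(1-\eps,\eps)$ is NP-hard for some $\delta>0$,
and they showed that it implies the Unique Games Conjecture. It also yields
hardness results for graph partitioning \cite{RST12}.

One would like to derive hardness with a large gap from hardness with a small
one. For Label Cover and Unique Games, this is done by parallel repetition
\cite{Raz98,Rao08}. For small-set expansion, Raghavendra and Schramm \cite{RS14}
did it with random walks. Their theorem starts from a variant $SSE'$, in which
the soundness promise covers sets of volume up to $8\delta$
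(Definition~\ref{def:sseprime}).

\begin{thm}[\cite{RS14}]\label{thm:amp}
Let $f$ satisfy $f(\eps)/\sqrt{\eps}\to\infty$ as $\eps\to0$. If
$SSE'(1-\eps,1-f(\eps))$ is NP-hard for all $\eps>0$, then
$SSE(1-\eta,\frac12)$ is NP-hard for all $\eta>0$.
\end{thm}

The subscript $\delta$ is suppressed because the reduction neither uses nor
changes it. In this work we give a simpler proof of Theorem~\ref{thm:amp}. We
keep the reduction of \cite{RS14}, so the output has the same vertices as the
input. The proof needs the soundness promise only up to volume $4\delta$.

The difficulty lies in soundness, and the earlier analyses handle it by
following the walk one step at a time. Raghavendra and Schramm, building on
\cite{ABS10,OW12}, find a step at which the $\ell_2$ norm of the walk barely
drops and deduce that some vector has a small Rayleigh quotient. They then show
that truncation nearly preserves this quotient, and they round the truncated
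vector by Cheeger's inequality. Kwok and Lau \cite{KL14} obtained a sharper bound
for graph powers, which Chan, Kwok and Lau \cite{CKL17} extended to non-lazy
walks. These two proofs establish or invoke a one-step inequality for the
Lov\'asz--Simonovits curve \cite{LS90} and then iterate it.

Our observation is that no Rayleigh quotient or one-step decay is needed. Let
$g(x)$ be the probability that the walk from $x$ is in $S$ at time $t$. Whatever
the graph, the Dirichlet energy of $g$ is at most $\vol(S)/t$. The level sets of
$g$ above a fixed threshold all lie inside one set of volume $O(\vol(S))$.
Applying Cauchy--Schwarz to the edges at that set shows that the level sets have
average boundary $O(\vol(S)/\sqrt t)$. If small sets expand, the level sets must
therefore be tiny on average, which means that the walk has left $S$.

The individual tools are standard. Bounding the volume of a level set of the
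walk by Markov's inequality is taken from \cite{ABS10,RS14}. Integrating over
level sets and applying Cauchy--Schwarz is familiar from proofs of Cheeger's
inequality \cite{SJ89}. Smoothing an indicator function to study isoperimetry is
the method of Ledoux \cite{Led94}. The closest idea we know is in surface area
testing \cite{KNOW14,Nee14}, where one thresholds a smoothed indicator to find a
set of small perimeter. Our contribution is to show that these tools, applied
once at the final time, prove Theorem~\ref{thm:amp}.

\section{Preliminaries}\label{sec:prelim}

A graph is given by a symmetric matrix $A$ of nonnegative weights $w(x,y)$, with
loops allowed. The degrees $d(x)=\sum_y w(x,y)$ are positive and sum to $1$, and
$D$ is the diagonal matrix of degrees. Thus
$E(S,\bar S)=\sum_{x\in S,\,y\notin S}w(x,y)$. We write $a_+=\max(a,0)$. For
functions on $V$ we use the inner product $\ip gh=\sum_x d(x)g(x)h(x)$ and the
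corresponding norm.

\paragraph{Expansion profile.}
We write $\phi_G(\delta)$ for the least expansion of a nonempty set of volume at
most $\delta$.

\paragraph{Lazy Random Walks.}
Let $M=\frac12(I+D^{-1}A)$. For an integer $t\ge1$, let $G^t$ be the graph with
weight matrix $DM^t$. Since $DM$ is symmetric, $M$ is self-adjoint. Since
$D^{-1}A$ is stochastic, $M$ is stochastic and its eigenvalues lie in $[0,1]$.
In particular, $G^t$ is an undirected graph with the same degrees as $G$, and
\begin{equation}\label{eq:phit}
\phi_{G^t}(S)\vol(S)=\ip{\one_S}{(I-M^t)\one_S}.
\end{equation}
The \emph{energy} of a function $g$ is
\begin{equation}\label{eq:energy}
\En(g)=\sum_{x,y}w(x,y)\,\bigl(g(x)-g(y)\bigr)_+^2=2\ip{g}{(I-M)g},
\end{equation}
where the second equality follows by pairing $(x,y)$ with $(y,x)$ and expanding
the square. Note that $\En(\one_S)=E(S,\bar S)$.

\begin{fact}\label{fact:geom}
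In the positive semidefinite order,
$\;tM^t(I-M)\preceq I-M^t\preceq t(I-M)$.
\end{fact}
\begin{proof}
For an eigenvalue $\mu\in[0,1]$ we have
$1-\mu^t=(1-\mu)(1+\mu+\dots+\mu^{t-1})$, and each of the $t$ summands lies
between $\mu^t$ and $1$.
\end{proof}

\paragraph{Small-Set Expansion Problem.}
The reduction starts from the following problem.

\begin{defin}\label{def:sseprime}
Let $0<s<c<1$ and $\delta>0$. In the problem $SSE'_\delta(c,s)$, the input is a
graph $G$, and the task is to decide which of the following holds:
\begin{itemize}
\item some $S$ with $\vol(S)\in[\delta/2,\delta]$ has $\phi_G(S)\le 1-c$;
\item every $S$ with $\vol(S)\le 8\delta$ has $\phi_G(S)\ge 1-s$.
\end{itemize}
\end{defin}

\paragraph{Organization.}
Section~\ref{sec:profile} bounds expansion in $G^t$ from both sides, and
Section~\ref{sec:amp} deduces Theorem~\ref{thm:amp}. The appendices are not
needed for that theorem. They show that small changes to the same argument
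recover the quantitative bounds of \cite{KL14} and \cite{RS14}.

\section{Expansion profile of lazy random walks}\label{sec:profile}

\begin{theorem}\label{thm:profile}
Let $t\ge1$ and $\theta\in(0,1)$, and suppose that
$\phi_G(\delta/\theta)\ge\beta>0$. Then every nonempty $S$ with
$\vol(S)\le\delta$ satisfies
\[
1-\theta-\frac{1}{\beta\sqrt{\theta t}}
\;\le\;\phi_{G^t}(S)\;\le\;\frac t2\,\phi_G(S).
\]
\end{theorem}

We prove the two inequalities separately. Each uses one side of
Fact~\ref{fact:geom}.

\begin{lemma}\label{lem:upper}
In any graph $G$, every nonempty $S$ has $\phi_{G^t}(S)\le\frac t2\phi_G(S)$.
\end{lemma}
\begin{proof}
By \eqref{eq:phit}, Fact~\ref{fact:geom} and \eqref{eq:energy},
\[
\phi_{G^t}(S)\vol(S)\le t\ip{\one_S}{(I-M)\one_S}=\tfrac t2E(S,\bar S).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:lower}
Under the hypotheses of Theorem~\ref{thm:profile},
$\;\phi_{G^t}(S)\ge1-\theta-1/(\beta\sqrt{\theta t})$.
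\end{lemma}

The idea is to sweep over the level sets of $M^t\one_S$ above height $\theta$.
Their volumes account for all but $\theta$ of the probability of ending in $S$,
while their boundaries are controlled by the energy.

\begin{proof}
Let $g=M^t\one_S$ and $T_s=\{x:g(x)>s\}$. Fact~\ref{fact:geom}, applied with
$2t$ in place of $t$, gives $2tM^{2t}(I-M)\preceq I$. Also $g\ge0$ and
$\ip{\one}{g}=\vol(S)$, so Markov's inequality applies to $g$. Hence
\[
\En(g)=2\ip{\one_S}{M^{2t}(I-M)\one_S}\le\frac{\vol(S)}{t}
\qquad\text{and}\qquad
\vol(T_\theta)\le\frac{\vol(S)}{\theta}.
\]
For $s\ge\theta$ we have $T_s\subseteq T_\theta$, and so
$\beta\vol(T_s)\le E(T_s,\bar T_s)$. We integrate this inequality over
$s\ge\theta$. For the volumes, \eqref{eq:phit} gives
\[
\int_\theta^\infty\vol(T_s)\,ds
=\ip{\one}{(g-\theta)_+}
\ge\ip{\one_S}{g-\theta}
=\bigl(1-\phi_{G^t}(S)-\theta\bigr)\vol(S).
\]
For the boundaries, a pair $(x,y)$ leaves $T_s$ exactly when $g(y)\le s<g(x)$,
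and this forces $x\in T_\theta$. By Cauchy--Schwarz,
\[
\int_\theta^\infty E(T_s,\bar T_s)\,ds
\le\sum_{x\in T_\theta}\sum_{y}w(x,y)\bigl(g(x)-g(y)\bigr)_+
\le\sqrt{\vol(T_\theta)\,\En(g)}
\le\frac{\vol(S)}{\sqrt{\theta t}}.
\]
Therefore $\beta\bigl(1-\phi_{G^t}(S)-\theta\bigr)\le1/\sqrt{\theta t}$.
\end{proof}

\section{Gap Amplification}\label{sec:amp}

\begin{restated}
Let $f$ satisfy $f(\eps)/\sqrt{\eps}\to\infty$ as $\eps\to0$. If
$SSE'(1-\eps,1-f(\eps))$ is NP-hard for all $\eps>0$, then
$SSE(1-\eta,\frac12)$ is NP-hard for all $\eta>0$.
\end{restated}

\begin{proof}
Given $\eta$, choose $\eps$ with $33\eps/f(\eps)^2\le\eta$, and let
$t=\lceil 64/f(\eps)^2\rceil$. Definition~\ref{def:sseprime} requires
$f(\eps)<1$, so $t\le65/f(\eps)^2$. Map an instance $G$ of
$SSE'_\delta(1-\eps,1-f(\eps))$ to $G^t$. Since $t$ is a constant, this takes
polynomial time. Every set has the same volume in both graphs.

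\medskip\noindent\textbf{Completeness.}
Suppose that $\vol(S)\in[\delta/2,\delta]$ and $\phi_G(S)\le\eps$. Then
Lemma~\ref{lem:upper} gives $\phi_{G^t}(S)\le t\eps/2<\eta$.

\medskip\noindent\textbf{Soundness.}
Suppose that all sets of volume at most $8\delta$ have expansion at least
$f(\eps)$ in $G$. Apply Lemma~\ref{lem:lower} with $\theta=\frac14$ and
$\beta=f(\eps)$. Every $S$ with $\vol(S)\le\delta$ satisfies
\[
\phi_{G^t}(S)\ge1-\frac14-\frac{2}{f(\eps)\sqrt t}\ge\frac12.\qedhere
\]
\end{proof}

\begin{thebibliography}{KNOW14}

\bibitem[ABS10]{ABS10}
S.~Arora, B.~Barak and D.~Steurer, \emph{Subexponential algorithms for unique
games and related problems}, FOCS 2010, 563--572.

\bibitem[CKL17]{CKL17}
S.~O.~Chan, T.~C.~Kwok and L.~C.~Lau, \emph{Random walks and evolving sets:
faster convergences and limitations}, SODA 2017; arXiv:1507.02069.

\bibitem[CWX26]{CWX26}
Q.~Cheng, Y.~Wang and B.~Xiang, \emph{Sharp metric cotype inequalities for $L_1$
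via nonlinear cut smoothing}, arXiv:2609.08749, 2026.

\bibitem[GMT06]{GMT06}
S.~Goel, R.~Montenegro and P.~Tetali, \emph{Mixing time bounds via the spectral
profile}, Electron. J. Probab. \textbf{11} (2006), 1--26.

\bibitem[KL14]{KL14}
T.~C.~Kwok and L.~C.~Lau, \emph{Lower bounds on expansions of graph powers},
APPROX/RANDOM 2014, LIPIcs \textbf{28}, 313--324.

\bibitem[KNOW14]{KNOW14}
P.~Kothari, A.~Nayyeri, R.~O'Donnell and C.~Wu, \emph{Testing surface area},
SODA 2014.

\bibitem[Led94]{Led94}
M.~Ledoux, \emph{A simple analytic proof of an inequality by P.~Buser},
Proc. Amer. Math. Soc. \textbf{121} (1994), 951--959.

\bibitem[LS90]{LS90}
L.~Lov\'asz and M.~Simonovits, \emph{The mixing rate of Markov chains, an
isoperimetric inequality, and computing the volume}, FOCS 1990, 346--354.

\bibitem[Nee14]{Nee14}
J.~Neeman, \emph{Testing surface area with arbitrary accuracy}, STOC 2014.

\bibitem[Ope26]{Ope26}
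OpenAI, \emph{Metric Markov cotype two of $\ell_1$}, preprint,
github.com/openai/math, 2026.

\bibitem[OW12]{OW12}
R.~O'Donnell and D.~Witmer, \emph{Markov chain methods for small-set expansion},
arXiv:1204.4688, 2012.

\bibitem[Rao08]{Rao08}
A.~Rao, \emph{Parallel repetition in projection games and a concentration
bound}, STOC 2008, 1--10.

\bibitem[Raz98]{Raz98}
R.~Raz, \emph{A parallel repetition theorem}, SIAM J. Comput. \textbf{27}
(1998), 763--803.

\bibitem[RS10]{RS10}
P.~Raghavendra and D.~Steurer, \emph{Graph expansion and the unique games
conjecture}, STOC 2010, 755--764.

\bibitem[RS14]{RS14}
P.~Raghavendra and T.~Schramm, \emph{Gap amplification for small-set expansion
via random walks}, APPROX/RANDOM 2014; arXiv:1310.1493.

\bibitem[RST12]{RST12}
P.~Raghavendra, D.~Steurer and M.~Tulsiani, \emph{Reductions between expansion
problems}, CCC 2012, 64--73.

\bibitem[SJ89]{SJ89}
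A.~Sinclair and M.~Jerrum, \emph{Approximate counting, uniform generation and
rapidly mixing Markov chains}, Inform. and Comput. \textbf{82} (1989), 93--133.

\end{thebibliography}

\appendix

\section{The Square-Root Bound for Short Walks}

Lemma~\ref{lem:lower} says nothing when $t<1/\beta^2$. Kwok and Lau \cite{KL14}
showed that expansion grows by a factor $\Omega(\sqrt t)$ in this range. Their
bound follows from the same sweep if we keep the threshold away from $1$ as well
as from $0$. This variant is close in spirit to recent work on the metric cotype
and metric Markov cotype of $L_1$ \cite{CWX26,Ope26}.

\begin{prop}
If $t\ge1$ and $0<\vol(S)\le\delta$, then
$\phi_{G^t}(S)\ge\frac1{20}\min\bigl(\sqrt t\,\phi_G(2\delta),\,1\bigr)$.
\end{prop}

\begin{proof}
Let $\beta=\phi_G(2\delta)$, $v=\vol(S)$ and $p=\phi_{G^t}(S)$. Define $g$ and
$T_s$ as in Lemma~\ref{lem:lower}. Then $0\le g\le1$ and
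$\ip{\one_S}{1-g}=\ip{\one_{\bar S}}{g}=pv$. By Fact~\ref{fact:geom},
$tM^{2t}(I-M)\preceq I-M^t$, so $\En(g)\le2pv/t$.

We sweep over $s\in[\frac12,\frac34]$, where $\vol(T_s)\le2\delta$. A pair
$(x,y)$ that leaves one of these sets has $g(x)>\frac12$ and $g(y)\le\frac34$.
By Markov's inequality, such pairs with $x\notin S$ have total weight at most
$2pv$, and those with $y\in S$ have total weight at most $4pv$. The remaining
pairs leave $S$. Their weight is at most $E(S,\bar S)\le2pv$, because
$I-M\preceq I-M^t$. So the total weight is at most $8pv$.

Each vertex $x$ belongs to $T_s$ for a set of thresholds
$s\in[\frac12,\frac34]$ of measure at least $g(x)-\frac34$. Summing over
$x\in S$ and using Cauchy--Schwarz as before,
\[
\beta\bigl(\tfrac14-p\bigr)v
\le\beta\int_{1/2}^{3/4}\vol(T_s)\,ds
\le\int_{1/2}^{3/4}E(T_s,\bar T_s)\,ds
\le\sqrt{8pv\cdot\En(g)}
\le\frac{4pv}{\sqrt t}.
\]
With $z=\beta\sqrt t$, this gives $p\ge z/(16+4z)\ge\min(z,1)/20$.
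\end{proof}

\section{The Exponential Bound for Long Walks}

Raghavendra and Schramm prove an intermediate profile bound whose error term
decays exponentially in $t$. Theorem~\ref{thm:amp} does not need this rate, but
we can recover it by weighting the sweep. The weighted sweep is the usual proof
of Cheeger's inequality, used here as in the spectral profile method
\cite{GMT06}.

\begin{prop}[\cite{RS14}]
Let $t\ge1$, $\eta\in(0,1]$, $0<\vol(S)\le\delta$ and
$\beta=\phi_G(4\delta/\eta)$. Then
\[
\phi_{G^t}(S)\ge\min\bigl(1-(1-\beta^2/32)^t,\;1-\eta\bigr).
\]
\end{prop}

\begin{proof}
Let $\theta=\eta/4$ and $q_i=\ip{\one_S}{M^i\one_S}/\vol(S)$, so that
$1=q_0\ge q_1\ge\cdots$. Fix $i\ge0$. Put $g=M^i\one_S$ and $h=(g-\theta)_+$,
and let $T_s$ be the level sets of $g$. Integrating
$\beta\vol(T_s)\le E(T_s,\bar T_s)$ against $2(s-\theta)\,ds$ over $s\ge\theta$
gives
\[
\beta\|h\|^2\le\sum_{x,y}w(x,y)\cdot2h(x)\bigl(g(x)-g(y)\bigr)_+
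\le2\|h\|\sqrt{\En(g)},
\]
so $\beta^2\|h\|^2\le4\En(g)=8(q_{2i}-q_{2i+1})\vol(S)$. Since
$g^2\le h^2+2\theta g$ pointwise, we also have
$\|h\|^2\ge(q_{2i}-2\theta)\vol(S)$. Together these give
\[
q_{2i+2}-2\theta\le q_{2i+1}-2\theta\le(1-\beta^2/8)(q_{2i}-2\theta).
\]
Let $m=\max\bigl(\eta,(1-\beta^2/32)^t\bigr)$. Iterating the last inequality and
using $1-\beta^2/8\le(1-\beta^2/32)^4$, we obtain
\[
1-\phi_{G^t}(S)=q_t
\le\tfrac\eta2+\bigl(1-\tfrac\eta2\bigr)(1-\beta^2/32)^{2t}
\le\tfrac m2+\bigl(1-\tfrac m2\bigr)m^2\le m,
\]
where the last step holds because $m(2-m)\le1$.
\end{proof}

\end{document}
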